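\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\Bun}{\mathfrak{Bun}}
\newcommand{\sM}{\mathsf M}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sR}{\mathsf R}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\aj}{\mathsf{aj}}
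\newcommand{\vir}{\mathsf{vir}}
\newcommand{\rub}{\mathsf{rub}}
\newcommand{\trop}{\mathsf{trop}}
\newcommand{\gp}{\mathsf{gp}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\logCH}{\mathsf{logCH}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title[Toric Gromov--Witten cycles and the Jacobian]{Logarithmic Gromov--Witten cycles of toric varieties via the universal Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranganathan and Urundolil Kumaran proved that every primary logarithmic Gromov--Witten cycle of a toric variety, relative to its full boundary, is a piecewise polynomial times the toric contact cycle, and is therefore tautological. We give a short proof. Twisting the target by a varying torus bundle of degree zero produces an unobstructed moduli space, proper over the universal Jacobian. Its image under evaluation can be computed on smooth curves, and the theorem follows by intersecting with the zero section.
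\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A rational map from a smooth curve to a torus of rank $r$, with prescribed zeros and poles, exists exactly when $r$ divisors are principal. It is then unique up to translation. Ranganathan and Urundolil Kumaran~\cite{RUK} showed that this description survives compactification at the level of virtual classes, so that double ramification cycles determine the logarithmic Gromov--Witten cycles of toric varieties. This article gives a simpler proof of their theorem, by reducing it to the statement about smooth curves.

\subsection{Logarithmic Gromov--Witten cycles}
Let $X$ be a projective toric variety of dimension $r\geq 1$, with torus $T$, cocharacter lattice $N$, and its toric logarithmic structure. Fix data $\Lambda=(g;v_1,\ldots,v_n)$, where $2g-2+n>0$ and the vectors $v_i\in N$ sum to zero. Let $\sM_\Lambda(X)$ be the space of stable logarithmic maps of genus $g$ with contact order $v_i$ at the marking $p_i$~\cite{AC,Chen,GS}.

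Let $\sigma_i$ be the smallest cone of the fan of $X$ containing $v_i$. Let $W_i\subset X$ be the corresponding closed stratum. Its dense torus $H_i$ is a quotient of $T$. There are forgetful and evaluation maps
\[
\Mbar_{g,n}\xleftarrow{\ \pi\ }\sM_\Lambda(X)\xrightarrow{\ \ev\ }\Ev:=W_1\times\cdots\times W_n,
\]
and $\Ev$ is a toric variety with torus $H=\prod H_i$.

The ring $\logCH^\star(\Mbar_{g,n})$ is the colimit, under pullback, of the Chow rings of the smooth subdivisions $B\to\Mbar_{g,n}$. Piecewise polynomials on the tropical moduli space $\cM_{g,n}^\trop$ define classes in it. Together with the tautological classes of $\Mbar_{g,n}$, they generate its \emph{tautological subring}.

Let $\gamma$ be a Chow cohomology class on $\Ev$, or on any toric subdivision $E$ of $\Ev$. After subdividing $\sM_\Lambda(X)$ accordingly, one obtains a class $\pi_\star(\ev^\star\gamma\cap[\sM_\Lambda(X)]^\vir)$ on every $B$; see Section~\ref{sec:virtual}. For fine enough $B$ these classes are compatible with pullback, as our argument will also show. The resulting element of $\logCH^\star(\Mbar_{g,n})$ is a \emph{primary logarithmic Gromov--Witten cycle}.

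\begin{mainthm}[\cite{RUK}]\label{thm:A}
Every primary logarithmic Gromov--Witten cycle of $X$ belongs to the tautological subring of $\logCH^\star(\Mbar_{g,n})$. Its pushforward to $\Mbar_{g,n}$ is tautological in the usual sense.
\end{mainthm}

\subsection{The formula via piecewise polynomials}\label{sec:formula}
Theorem~\ref{thm:A} follows from a formula with three ingredients.

First, let $\Sigma_\Lambda\subset\cM_{g,n}^\trop$ be the locus of tropical curves that admit a balanced map to $N_\RR$, with slopes in $N$ and with slope $v_i$ on the $i$th leg. Such a map is unique up to translation. The algebraic counterpart of this locus is the \emph{toric contact cycle} $\TC_g(\Lambda)\in\logCH^{rg}(\Mbar_{g,n})$, whose definition is recalled in Section~\ref{sec:aj}.

Second, let $\phi\colon T\to H$ be the diagonal homomorphism. Put $\overline H=H/\phi(T)$, with cocharacter lattice $\overline N$, and set
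\[
d=\begin{cases}|\ker\phi|&\text{if $\ker\phi$ is finite,}\\ 0&\text{otherwise.}\end{cases}
\]
After refining $E$, the quotient $H\to\overline H$ extends to a flat toric morphism $\delta\colon E\to Q$ with $Q$ smooth and complete (Lemma~\ref{lem:flat}). This is the \emph{rubber evaluation space} of~\cite{RUK}. Toric divisors generate the Chow ring of $Q$, so $\delta_\star\gamma:=\delta_\star(\gamma\cap[E])$ lifts to a class $\gamma'$ on $[Q/\overline H]$. We view $\gamma'$ as a piecewise polynomial on the fan of $Q$~\cite{Brion}.

Third, given a curve in $\Sigma_\Lambda$, record the images in $N_\RR$ of the vertices that carry the $n$ legs, and project along $N_\RR^n\to\overline N_\RR$. Translations are killed, so this defines a piecewise linear map $e\colon\Sigma_\Lambda\to\overline N_\RR$.

\begin{mainthm}[\cite{RUK}]\label{thm:B}
The function $d\cdot(\gamma'\circ e)$ on $\Sigma_\Lambda$ extends to a piecewise polynomial $\gamma_\rub$ on $\cM_{g,n}^\trop$. For any such extension,
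\[
\pi_\star\big(\ev^\star\gamma\cap[\sM_\Lambda(X)]^\vir\big)=\gamma_\rub\cap\TC_g(\Lambda)\qquad\text{in }\logCH^\star(\Mbar_{g,n}).
\]
\end{mainthm}

The formula is proved in~\cite{RUK} after a reduction to the case $d=1$. We make no such reduction. The kernel of $\phi$ also appears in~\cite[Section~6.3]{BCU}.

\subsection{Overview}
Let $J\to\Mbar_{g,n}$ parameterize $T$-torsors $P$ of multidegree zero. We replace maps $C\to X$ by sections of the bundle $P\times^TX\to C$, and let $P$ vary. The resulting moduli space $\sY$ is proper over $J$, and its fiber over the zero section is $\sM_\Lambda(X)$.

The obstructions to deforming a map lie in $H^1(C,\cO_C)\otimes N$, which is exactly the space of deformations of $P$. So $\sY$ is unobstructed. It is irreducible, and a dense open subset is a $T$-torsor over $\cM_{g,n}$. Its image under evaluation is therefore the closure of a family of $T$-orbits over $\cM_{g,n}$, and flatness of $\delta$ identifies this closure. This gives an equality of ordinary cycles, Theorem~\ref{thm:cycle}. Its Gysin pullback to the zero section of $J$ yields Theorem~\ref{thm:B}.

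The proof in~\cite{RUK} instead compares two obstructed spaces directly. It introduces non-representable moduli of maps to logarithmic and tropical tori, proves that $\sM_\Lambda(X)$ is a subdivision of the former, and exhibits the former as a torsor over the space of rubber maps. It then flattens the rigid-to-rubber map by semistable reduction and compares virtual classes by Siebert's formula. The case $d=0$ uses the logarithmic product formula. None of these steps occurs here, and we never construct a rigid-to-rubber map.

Besides the definitions of its two sides, our proof of Theorem~\ref{thm:B} takes two facts from logarithmic Gromov--Witten theory: spaces of maps to Artin fans are logarithmically smooth (Theorem~\ref{thm:AW}), and spaces of stable logarithmic maps are proper (Theorem~\ref{thm:GS}). Both are already needed to define the cycles.

\subsection{Broader context}
The statements and the rubber evaluation space are due to~\cite{RUK}. So are the closing steps of the argument: the projection formula, the extension of the piecewise polynomial, and the deduction of Theorem~\ref{thm:A} from~\cite{HMPPS,HS,MR}. Blomme, Carocci, and Urundolil Kumaran follow the method of~\cite{RUK} for correlated invariants~\cite{BCU}. Results for toric bundles are obtained by Maulik and Ranganathan using degenerations~\cite{MauR}, and by Johnston using punctured maps~\cite{Joh}.

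Our ingredients also have precedents. Stable sections of $P\times^TX$, and their properness over the moduli of bundles, are standard in gauged Gromov--Witten theory~\cite{FTT,GW}. Obtaining the double ramification cycle from the closure of the Abel--Jacobi section goes back to Holmes~\cite{Hol}; see also~\cite{BHPSS}. Comparing virtual classes on a dense open subset of an unobstructed space is the method of Costello and of Abramovich--Wise~\cite{Cos,AW}. Our contribution is to combine these ideas in the space $\sY$.

\subsection{User's guide}
Section~\ref{sec:maps} constructs $\sY$, Section~\ref{sec:evaluation} computes its image under evaluation, and Section~\ref{sec:main} proves the theorems. We assume $n\geq1$, except at the end of Section~\ref{sec:proofB}.

We work over $\CC$, with rational Chow groups and fine and saturated logarithmic structures. A \emph{subdivision} of a logarithmically smooth stack is a proper, birational, representable, logarithmically \'etale morphism to it.\footnote{Root constructions are also allowed in~\cite{RUK}. They do not alter rational Chow groups. If they are allowed here, the map $s$ of Proposition~\ref{prop:section} is finite rather than a closed embedding, and the argument is otherwise the same.}

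\section{Stable maps to twisted toric varieties}\label{sec:maps}

\subsection{Maps to the Artin fan}\label{sec:artin}
For a $T$-torsor $P$ on a scheme $C$, write $P(X)=P\times^TX$. A morphism $C\to[X/T]$ is a torsor $P$ with a section of $P(X)$. We give $P(X)$ the logarithmic structure pulled back from $[X/T]$. If $C$ is integral, a rational section of $P$ has a divisor, which is a Cartier divisor with coefficients in $N$. Conversely, such a divisor $\Delta$ determines a torsor $\cO(\Delta)$ with a rational section.

Let $\fM$ be the stack of basic logarithmic maps from prestable curves to $[X/T]$ with data $\Lambda$.

\begin{theorem}[{\cite[Proposition~1.6.1]{AW}}]\label{thm:AW}
The stack $\fM$ is algebraic and logarithmically smooth over $\CC$.
\end{theorem}

A logarithmically smooth stack is normal. Its \emph{interior}, where the logarithmic structure is trivial, is dense, and its logarithmic structure is the divisorial one given by the complement.

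The interior of $\fM$ is $\cM_{g,n}$. Indeed, over a base with trivial logarithmic structure, the curve is smooth and $\overline M_C=\bigoplus\mathbb N_{p_i}$. A logarithmic map to $[X/T]$ is a homomorphism $N^\vee\to H^0(C,\overline M_C^\gp)$ that locally sends the dual monoid of some cone into $\overline M_C$~\cite[Proposition~5.17]{Ols}. Hence there is exactly one with contact orders $v_i$. It is given by $\cO(\sum v_ip_i)$ and its rational section.

\subsection{Twisting by the Jacobian}
Let $J\to\Mbar_{g,n}$ be the moduli space of $T$-torsors on stable curves that have degree zero on every component and are trivialized along $p_1$. It is the $r$th fiber power of the semiabelian universal Jacobian, so it is smooth and separated over $\Mbar_{g,n}$. Its zero section $0\colon\Mbar_{g,n}\to J$ is a regular embedding.

\begin{definition}
The stack $\sY$ parameterizes
\begin{enumerate}[(i)]
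\item a point $(C,P)$ of $J$;
\item a prestable pointed curve $C'$ with a map $c\colon C'\to C$ identifying $C$ with its stabilization;
\item a basic stable logarithmic map $C'\to P(X)$ lifting $c$, with contact orders $v_1,\ldots,v_n$.
\end{enumerate}
\end{definition}

Let $\fM_{g,n}$ be the stack of prestable curves, and $\Bun$ the stack of prestable curves with a $T$-torsor. The latter is smooth of relative dimension $r(g-1)$ over $\fM_{g,n}$. Put
\[
\fJ=\fM_{g,n}\times_{\Mbar_{g,n}}J,\qquad u\colon\fJ\to\Bun,\quad (C',P)\mapsto(C',c^\star P).
\]
Stabilization contracts trees of rational curves, so $c^\star$ is an equivalence on torsors of multidegree zero. Thus $u$ simply forgets the trivialization along $p_1$. It is a $T$-torsor over the open substack of $\Bun$ where the multidegree is zero.

\begin{proposition}\label{prop:Y}\leavevmode
\begin{enumerate}[\upshape(i)]
\item The fiber of $\sY\to J$ over the zero section is $\sM_\Lambda(X)$.
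\item The stack $\sY$ is open in $\fM\times_{\Bun}\fJ$. In particular, it is smooth over $\fM$.
\item The preimage $\sY^\circ$ of the interior of $\fM$ parameterizes triples $(C,P,f)$, where $C$ is smooth and $f$ is a rational section of $P$ with divisor $\sum v_ip_i$. Translation of $f$ makes it a $T$-torsor over $\cM_{g,n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $P$ is trivial then $P(X)=C\times X$, and a lift of $c$ is a map $C'\to X$. Every unstable component of $C'$ is contracted by $c$, so $C'\to C\times X$ is stable exactly when $C'\to X$ is. This proves (i).

In general, a lift of $c$ to $P(X)$ is a map $C'\to[X/T]$ together with an isomorphism of its torsor with $c^\star P$. Since $P(X)\to[X/T]$ is strict, logarithmic enhancements, contact orders, and basicness are the same for the two maps. Stability is an open condition, which gives (ii).

Over the interior the torsor is $\cO(\sum v_ip_i)$, which has degree zero, and stability is automatic. So $\sY^\circ\to\cM_{g,n}$ is a base change of the $T$-torsor $u$. An isomorphism $\cO(\sum v_ip_i)\cong P$ is a rational section as in (iii).
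\end{proof}

\subsection{Properness}
We use the following form of the properness theorem of Gross and Siebert. It combines \cite[Theorems~0.1 and~0.2]{GS} with the criterion for combinatorial finiteness stated between them. The target need not be logarithmically smooth.

\begin{theorem}[\cite{GS}]\label{thm:GS}
Let $S$ be a scheme of finite type with trivial logarithmic structure. Let $\mathcal X$ be a projective $S$-scheme with a Zariski logarithmic structure such that $\overline M_{\mathcal X}^\gp$ is generated by global sections. Then basic stable logarithmic maps to $\mathcal X/S$, with fixed genus, markings, contact orders, and degree, form a Deligne--Mumford stack proper over $S$.
\end{theorem}

\begin{proposition}\label{prop:proper}
The stack $\sY$ is Deligne--Mumford and proper over $J$.
\end{proposition}

\begin{proof}
Let $S\to J$ be an affine \'etale chart, with curve $C$ and torsor $P$, and put $\mathcal X=P(X)$. Its logarithmic structure is Zariski because $P$ is Zariski locally trivial. The sheaf $\overline M_{\mathcal X}^\gp$ is a quotient of the constant sheaf $N^\vee$.

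Choose an ample toric divisor on $X$, with piecewise linear function $h$. It induces a line bundle $L$ on $\mathcal X$ that is ample over $C$. Hence $L\otimes\omega_C(\sum p_i)^{k}$ is ample over $S$ for some $k$. For a logarithmic map, the degree of $L$ on a component is the sum of the outgoing slopes of $h$ at its special points. The two slopes at a node cancel. So every map in $\sY_S$ has the same degree, namely $\sum h(v_i)+k(2g-2+n)$.

Let $\mathsf K\to S$ be the proper stack of Theorem~\ref{thm:GS} for these data, with universal curve $C'$. The stack $\mathsf I$ of isomorphisms from the stabilization of $C'$ to the pointed curve $C$ is finite over $\mathsf K$, because $\Mbar_{g,n}$ has finite diagonal. Over $\mathsf I$ there are two maps $C'\to C$, one through the stabilization and one through $\mathcal X$. By definition, $\sY_S$ is the locus where they agree. This is a closed substack of $\mathsf I$, since $C'$ is flat and proper and $C$ is separated.
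\end{proof}

\section{Evaluation spaces}\label{sec:evaluation}

\subsection{Twisted evaluation}\label{sec:twisted}
Fix a smooth subdivision $B\to\Mbar_{g,n}$ and a toric subdivision $E\to\Ev$. The contact order forces $p_i$ to map to $[W_i/T]$. Extending structure groups along $T\to H_i$ and stabilizing the curve, we get a map
\[
\fM\to\Mbar_{g,n}\times[\Ev/H].
\]

On the interior it has a concrete description. The projection $T\to H_i$ extends to the affine chart of $X$ given by $\sigma_i$, and the extension is the identity on the closed orbit $H_i$. Therefore:
\begin{equation}\label{eq:interior}
\parbox{0.84\textwidth}{\itshape if $f$ is a rational section of $P$ on a smooth curve, with divisor $\sum v_jp_j$, then its $i$th evaluation is the value at $p_i$ of the induced section of $P\times^TH_i$.}
\end{equation}
The induced section is regular at $p_i$ because $v_i$ maps to the trivial cocharacter of $H_i$.

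In particular, the map above preserves interiors, so it is logarithmic. Pull back the subdivision $B\times[E/H]$, in the fine and saturated category, to get a subdivision $\fM^\dagger\to\fM$. Set
\[
\sY^\dagger=\sY\times_\fM\fM^\dagger,\qquad \sM^\dagger=\sM_\Lambda(X)\times_\fM\fM^\dagger.
\]
The forgetful and evaluation maps lift to $(\pi,\ev)\colon\sM^\dagger\to B\times E$.

The stack $\fM^\dagger$ is logarithmically smooth with interior $\cM_{g,n}$, and $\sY^\dagger$ is smooth over it. So $\sY^\dagger$ is reduced and contains $\sY^\circ$ as a dense open substack. In particular it is irreducible. By Propositions~\ref{prop:Y} and~\ref{prop:proper}, it is proper over $J$, with fiber $\sM^\dagger$ over the zero section.

On $J_B=J\times_{\Mbar_{g,n}}B$, the universal torsor $P$ determines an $H$-torsor and an $E$-bundle
\[
\cH=\prod_i\,(p_i^\star P\times^TH_i),\qquad \cE=\cH\times^HE.
\]
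The torsor underlying the map $\sY^\dagger\to[E/H]$ is the pullback of $\cH$. We thus obtain the \emph{twisted evaluation map}
\[
q\colon\sY^\dagger\to\cE.
\]
It is proper, because $\sY^\dagger$ is proper and $\cE$ is separated over $J$. Over the zero section $P$ is trivial, and $q$ restricts to $(\pi,\ev)\colon\sM^\dagger\to B\times E$. By~\eqref{eq:interior}, $q$ sends $\sY^\circ$ into $\cH\subset\cE$, equivariantly with respect to $\phi\colon T\to H$.

\subsection{The rubber evaluation space}

\begin{lemma}\label{lem:flat}
After subdividing $E$, the quotient $H\to\overline H$ extends to a flat toric morphism $\delta\colon E\to Q$ with $Q$ smooth and complete.
\end{lemma}

\begin{proof}
Write $\delta$ also for the map of cocharacter spaces. Choose a smooth complete fan in $\overline N_\RR$ in which $\delta(\sigma)$ is a union of cones for every cone $\sigma$ of $E$. It can be obtained by cutting along finitely many hyperplanes and resolving. Let $Q$ be its toric variety.

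Refine the fan of $E$ by the cones $\sigma\cap\delta^{-1}(\tau)$, for $\tau$ a cone of $Q$. The image of such a cone is $\delta(\sigma)\cap\tau$. This is a convex union of faces of $\tau$, and hence a face. So every cone now maps onto a cone. It follows that every orbit of $E$ maps onto an orbit of $Q$ with fibers of dimension at most $\dim E-\dim Q$. Thus $\delta$ is equidimensional. It is flat because $E$ is Cohen--Macaulay and $Q$ is smooth.
\end{proof}

Fix any $\delta$ as in the lemma. Since $H\to\overline H$ has connected kernel $\phi(T)$, it splits, and the fiber $\delta^{-1}(1)$ is a toric variety with dense torus $\phi(T)$. Put $\cQ=\cH\times^HQ$, and denote the induced flat map again by $\delta\colon\cE\to\cQ$.

The group $T$ acts trivially on $Q$. So the restriction of $\delta\circ q$ to $\sY^\circ$ is $T$-invariant, and descends to a map
\[
s\colon\cM_{g,n}\to\cQ.
\]

\subsection{The Abel--Jacobi section}\label{sec:aj}
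We recall the definition of the toric contact cycle from~\cite{Hol,MW} and~\cite[Section~4]{MR}. For $B$ fine enough, $\Sigma_\Lambda$ is a subcomplex of the cone complex of $B$, and so determines an open substack $U\subset B$ containing $\cM_{g,n}$. Normalize the balanced maps so that the vertex carrying the first leg goes to the origin. They then form an $N$-valued piecewise linear function on the universal tropical curve over $\Sigma_\Lambda$. This function corresponds to a Cartier divisor
\[
\sum v_ip_i+\alpha
\]
on the universal curve over $U$, with $\alpha$ supported over the boundary. The boundary divisor $p_i^\star\alpha$ on $U$ corresponds to the position of the vertex carrying the $i$th leg.

Balancing says that $\cO(\sum v_ip_i+\alpha)$ has multidegree zero. Twisting by a torsor from $U$ to trivialize it along $p_1$, we get a section $\aj\colon U\to J_B$. Let $\sR\subset U$ be the preimage of the zero section, and $\iota\colon\sR\to B$ the inclusion. By definition,
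\[
[\sR]^\vir=0^![U],\qquad \TC_g(\Lambda)=\iota_\star[\sR]^\vir.
\]
These classes are compatible with pullback to finer $B$. The next lemma, which is essentially due to~\cite{Hol,MW}, is the reason that $\iota$ is proper.

\begin{lemma}\label{lem:closed}
The map $\aj\colon U\to J_B$ is a closed embedding.
\end{lemma}

\begin{proof}
It is a section over $U$ of the separated map $J_B\to B$. So it suffices to show that the closure of $\aj(\cM_{g,n})$ lies over $U$.

Take an arc $\operatorname{Spec}\CC[[t]]\to J_B$ with generic point in $\aj(\cM_{g,n})$. Its torsor has a rational section with Cartier divisor $\sum v_ip_i+\sum m_VC_V$, where the $C_V$ are the components of the special fiber and $m_V\in N$. At a node $xy=t^\ell$ joining $C_V$ and $C_W$, being Cartier forces $m_W-m_V\in\ell N$. Give the corresponding edge of the dual graph length $\ell$. Then $V\mapsto m_V$ defines a map from this tropical curve to $N_\RR$ with slopes in $N$, which we extend with slope $v_i$ on the $i$th leg.

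The sum of the outgoing slopes at $V$ is the degree of the torsor on $C_V$, which is zero. Thus the tropicalization of the arc lies in $\Sigma_\Lambda$, and the arc lies over $U$.
\end{proof}

\subsection{Comparing rigid and rubber}
From now on we take $B$ so fine that $e$ maps each cone of $\Sigma_\Lambda$ into a cone of $Q$. To arrange this, extend $e$ to the cone complex of $B$ by sending the remaining rays to zero, subdivide by the preimages of the cones of $Q$, and resolve. The condition persists under refinement.

\begin{proposition}\label{prop:section}
The map $s$ extends to a closed embedding $s\colon U\to\cQ$ lifting $\aj$. The induced map $U\to[Q/\overline H]$ has tropicalization $e$.
\end{proposition}

\begin{proof}
An extension is unique, so we may construct it \'etale locally on $U$. There the universal torsor has a rational section $f$ with divisor $\sum v_ip_i+\alpha$. Over the interior, $f$ is a section of $\sY^\circ$, so it can be used to compute $s$. By~\eqref{eq:interior}, its $i$th evaluation is a rational section of $p_i^\star P\times^TH_i$ whose divisor is the image of $p_i^\star\alpha$. Hence $s$ is a rational section of $\aj^\star\cH\times^H\overline H$ whose divisor is the boundary divisor corresponding to $e$.

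Let $x_1\cdots x_k=0$ be a local equation of the boundary, and let $w_1,\ldots,w_k\in\overline N$ be the values of $e$ on the corresponding ray generators. In a suitable trivialization of the torsor, $s$ is the monomial map
\[
x_1^{w_1}\cdots x_k^{w_k}\colon U\dashrightarrow\overline H.
\]
The $w_j$ lie in one cone of $Q$, so this map extends to the affine chart of that cone, with tropicalization $e$. Finally, $s$ is a closed embedding because $\aj$ is one and $\cQ\to J_B$ is separated.
\end{proof}

We now have the following maps over $J$, with $q$ and $s$ proper and $\delta$ flat:
\[
\begin{tikzcd}
\sY^\dagger\arrow{r}{q}&\cE\arrow{d}{\delta}\\
U\arrow{r}{s}&\cQ.
\end{tikzcd}
\]

\begin{theorem}\label{thm:cycle}
There is an equality of cycles on $\cE$:
\[
q_\star[\sY^\dagger]=d\cdot\delta^\star s_\star[U].
\]
\end{theorem}

\begin{proof}
Let $Z=\delta^{-1}(s(U))$, a closed substack of $\cE$ with cycle $\delta^\star s_\star[U]$. It is flat over $U$, so its part over $\cM_{g,n}$ is dense. That part is a fiber bundle with fiber $\delta^{-1}(1)$. Therefore $Z$ has a dense open substack $Z^\circ$, the preimage of $s(\cM_{g,n})$ in $\cH$, which is a $\phi(T)$-torsor over $\cM_{g,n}$. In particular $Z$ is irreducible and generically reduced.

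The dense open substack $\sY^\circ\subset\sY^\dagger$ is a $T$-torsor over $\cM_{g,n}$, and $q$ maps it equivariantly to $Z^\circ$. So $\sY^\circ\to Z^\circ$ is a torsor under $\ker\phi$. If this group is finite, $q$ has degree $d$ onto its image. Otherwise the image has smaller dimension than $\sY^\dagger$, and both sides vanish.
\end{proof}

\section{Logarithmic GW and DR cycles}\label{sec:main}

\subsection{The virtual class}\label{sec:virtual}
Write $\rho$ for the projection from a universal curve. The map $\sM_\Lambda(X)\to\fM$ has a perfect obstruction theory with complex $(R\rho_\star\cO\otimes N)^\vee$, given by the problem of lifting a map along the $T$-torsor $X\to[X/T]$; see~\cite[Section~6]{AW}. It pulls back to $\sM^\dagger\to\fM^\dagger$, and $[\sM^\dagger]^\vir$ is the virtual pullback of $[\fM^\dagger]$ in the sense of~\cite{Man}. The Gromov--Witten cycle on $B$ is, by definition,
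\begin{equation}\label{eq:GW}
\pi_\star\big(\ev^\star\gamma\cap[\sM^\dagger]^\vir\big)\in\CH^\star(B).
\end{equation}

\begin{proposition}\label{prop:virtual}
We have $[\sM^\dagger]^\vir=0^![\sY^\dagger]$.
\end{proposition}

\begin{proof}
Let $z\colon\fM_{g,n}\to\Bun$ be given by the trivial torsor. It exhibits $\fM_{g,n}$ as the space of sections of the universal torsor. A lift of a map $C'\to[X/T]$ to $X$ is a section of the underlying torsor, so $\sM^\dagger$ is open in the base change of $z$ to $\fM^\dagger$.

The obstruction to extending a section over a square-zero thickening with ideal $I$ is the torsor of local extensions, under $N\otimes\rho^\star I$. This rule commutes with base change. So our obstruction theory is pulled back from the obstruction theory
\[
\mathbb E=(R\rho_\star\cO\otimes N)^\vee\longrightarrow\mathbb L_z
\]
that the same rule defines for $z$.

This last map is an isomorphism. Like any obstruction theory, it is bijective on $h^0$ and surjective on $h^{-1}$. As $z$ is a representable map of smooth stacks, both complexes are perfect in degrees $[-1,0]$, and both have rank $r(1-g)$. The kernel on $h^{-1}$ therefore has rank zero. It is a subsheaf of the vector bundle $h^{-1}(\mathbb E)$ on a smooth stack, so it vanishes.

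The virtual pullback is thus the usual Gysin pullback $z^!$. Now $z$ is the composite of the zero section $\fM_{g,n}\to\fJ$, which is a base change of $0$ of the same codimension, with the smooth map $u$. Functoriality~\cite[Theorem~4.8]{Man} gives $z^!=0^!u^\star$. By Proposition~\ref{prop:Y}(ii), the restriction of $u^\star[\fM^\dagger]$ to the stable locus is $[\sY^\dagger]$.
\end{proof}

A further subdivision of $\fM^\dagger$ changes $\sY^\dagger$ by a proper birational map. Since $0^!$ commutes with pushforward, this does not change the class~\eqref{eq:GW}. In particular we may refine $E$ as in Lemma~\ref{lem:flat}, pulling back $\gamma$.

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}
Take $B$ as in Proposition~\ref{prop:section}.

\medskip\noindent
{\sc Step I. Restriction to the zero section.} Gysin maps commute with proper pushforward and flat pullback; see~\cite[Theorem~6.2]{Ful}, and~\cite{Vis} for stacks. Over the zero section, $\delta\colon\cE\to\cQ$ becomes $1\times\delta\colon B\times E\to B\times Q$, and $s$ becomes a map $(\iota,\ev_\rub)\colon\sR\to B\times Q$. Applying $0^!$ to Theorem~\ref{thm:cycle} and using Proposition~\ref{prop:virtual}, we get
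\[
(\pi,\ev)_\star[\sM^\dagger]^\vir=d\cdot(1\times\delta)^\star(\iota,\ev_\rub)_\star[\sR]^\vir\qquad\text{in }\CH_\star(B\times E).
\]
Cap with $\gamma$ and push forward, first to the smooth stack $B\times Q$ and then to $B$. The projection formula gives
\begin{equation}\label{eq:rubber}
\pi_\star\big(\ev^\star\gamma\cap[\sM^\dagger]^\vir\big)=d\cdot\iota_\star\big(\ev_\rub^\star(\delta_\star\gamma)\cap[\sR]^\vir\big).
\end{equation}

\medskip\noindent
{\sc Step II. The piecewise polynomial.} The function $\gamma'$ is a polynomial in the piecewise linear functions $\ell_j$ of the toric divisors of $Q$. Each $\ell_j\circ e$ extends to the cone complex of $B$, by the value zero on rays outside $\Sigma_\Lambda$. So an extension $\gamma_\rub$ exists. Fix any extension, and refine $B$ so that it is polynomial on each cone.

The two composites
\[
\sR\xrightarrow{\ev_\rub}Q\to[Q/\overline H]\qquad\text{and}\qquad\sR\subset U\xrightarrow{\ s\ }\cQ\to[Q/\overline H]
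\]
coincide. The first pulls $\gamma'$ back to $\ev_\rub^\star(\delta_\star\gamma)$. By Proposition~\ref{prop:section}, the second pulls it back to the restriction of the class of $\gamma'\circ e$. Hence $d\cdot\ev_\rub^\star(\delta_\star\gamma)=\iota^\star\gamma_\rub$, and the right side of~\eqref{eq:rubber} equals
\[
\gamma_\rub\cap\iota_\star[\sR]^\vir=\gamma_\rub\cap\TC_g(\Lambda).
\]
The same argument applies to every smooth refinement of $B$, with the same $\gamma_\rub$. The class $\gamma_\rub\cap\TC_g(\Lambda)$ is compatible with pullback, so the classes~\eqref{eq:GW} are too, and the equality holds in $\logCH^\star(\Mbar_{g,n})$.

\medskip\noindent
{\sc Step III. Curves without markings.} If $n=0$ then $H$ is trivial and $d=0$, so we must show that the cycle vanishes. A balanced function on a tropical curve without legs is constant. Hence, for any family in $\sM_\Lambda(X)$, the map to $[X/T]$ factors through the base. So does its lift to $X$, because $\rho_\star\cO=\cO$. Thus $\sM^\dagger=B\times X$, which is smooth over $\fM^\dagger$. Its virtual class is the Euler class of $R^1\rho_\star\cO\otimes N$. This is pulled back from $B$, so it pushes forward to zero since $r\geq1$. \qed

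\subsection{Proof of Theorem~\ref{thm:A}}
We use two known facts about the moduli space of curves.
\begin{enumerate}[(i)]
\item The class $\TC_g(\Lambda)$ is a product of $r$ logarithmic double ramification cycles~\cite{HS,MR}. Each lies in the tautological subring of $\logCH^\star(\Mbar_{g,n})$, by~\cite[Section~4.6]{HS} or by the formula in~\cite[Theorem~B]{HMPPS}.
\item The pushforward to $\Mbar_{g,n}$ of a piecewise polynomial class is tautological~\cite{MPS}.
\end{enumerate}
Theorem~\ref{thm:B} and (i) give the first assertion. An element of the tautological subring is a sum of products of a piecewise polynomial with a tautological class from $\Mbar_{g,n}$. So the second assertion follows from (ii) and the projection formula. \qed

\subsection{A classical example}
The factor $d$ is already visible for three-pointed rational curves. Let $X$ be a surface, and let $v_1,v_2,v_3$ be primitive generators of rays of its fan, with sum zero. The characters $\det(v_i,-)$ identify $H$ with $\mathbb G_m^3$. The image of $\phi$ is the subtorus $\{x_1x_2x_3=1\}$, and $d=|\det(v_1,v_2)|$. So $Q=\mathbb P^1$ and $\delta=x_1x_2x_3$.

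Let $\gamma$ impose point conditions at $p_1$ and $p_2$. It is represented by a general curve on which $x_1$ and $x_2$ are constant. This curve maps isomorphically to $Q$, so $\delta_\star\gamma=1$. Since $\TC_0(\Lambda)=1$ on $\Mbar_{0,3}$, Theorem~\ref{thm:B} gives the invariant $|\det(v_1,v_2)|$. This is Mikhalkin's multiplicity of a trivalent vertex~\cite{Mik}.

\begin{thebibliography}{99}

\bibitem{AC}
{\sc D.~Abramovich and Q.~Chen}, {\em Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math., 18 (2014).

\bibitem{AW}
{\sc D.~Abramovich and J.~Wise}, {\em Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math., 154 (2018).

\bibitem{BHPSS}
{\sc Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt, and R.~Schwarz}, {\em Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math., 230 (2023).

\bibitem{BCU}
{\sc T.~Blomme, F.~Carocci, and A.~Urundolil~Kumaran}, {\em A correlated refinement of the double double ramification cycle}, arXiv:2606.11154.

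\bibitem{Brion}
{\sc M.~Brion}, {\em Equivariant Chow groups for torus actions}, Transform. Groups, 2 (1997).

\bibitem{Chen}
{\sc Q.~Chen}, {\em Stable logarithmic maps to Deligne--Faltings pairs I}, Ann. of Math., 180 (2014).

\bibitem{Cos}
{\sc K.~Costello}, {\em Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math., 164 (2006).

\bibitem{FTT}
{\sc E.~Frenkel, C.~Teleman, and A.~J.~Tolland}, {\em Gromov--Witten gauge theory I}, arXiv:0904.4834.

\bibitem{Ful}
{\sc W.~Fulton}, {\em Intersection theory}, second ed., Springer, 1998.

\bibitem{GW}
{\sc E.~Gonz\'alez and C.~Woodward}, {\em Gauged Gromov--Witten theory for small spheres}, arXiv:0907.3869.

\bibitem{GS}
{\sc M.~Gross and B.~Siebert}, {\em Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc., 26 (2013).

\bibitem{Hol}
{\sc D.~Holmes}, {\em Extending the double ramification cycle by resolving the Abel--Jacobi map}, J. Inst. Math. Jussieu, 20 (2021).

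\bibitem{HMPPS}
{\sc D.~Holmes, S.~Molcho, R.~Pandharipande, A.~Pixton, and J.~Schmitt}, {\em Logarithmic double ramification cycles}, arXiv:2207.06778.

\bibitem{HS}
{\sc D.~Holmes and R.~Schwarz}, {\em Logarithmic intersections of double ramification cycles}, Algebr. Geom., 9 (2022).

\bibitem{Joh}
{\sc S.~Johnston}, {\em Punctured log Gromov--Witten theory of log modifications and double ramification cycles with target log variety}, arXiv:2609.16602.

\bibitem{Man}
{\sc C.~Manolache}, {\em Virtual pull-backs}, J. Algebraic Geom., 21 (2012).

\bibitem{MW}
{\sc S.~Marcus and J.~Wise}, {\em Logarithmic compactification of the Abel--Jacobi section}, Proc. Lond. Math. Soc., 121 (2020).

\bibitem{MauR}
{\sc D.~Maulik and D.~Ranganathan}, {\em Gromov--Witten theory, degenerations, and the tautological ring}, arXiv:2510.04779.

\bibitem{Mik}
{\sc G.~Mikhalkin}, {\em Enumerative tropical algebraic geometry in $\mathbb R^2$}, J. Amer. Math. Soc., 18 (2005).

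\bibitem{MPS}
{\sc S.~Molcho, R.~Pandharipande, and J.~Schmitt}, {\em The Hodge bundle, the universal $0$-section, and the log Chow ring of the moduli space of curves}, Compos. Math., 159 (2023).

\bibitem{MR}
{\sc S.~Molcho and D.~Ranganathan}, {\em A case study of intersections on blowups of the moduli of curves}, arXiv:2106.15194.

\bibitem{Ols}
{\sc M.~Olsson}, {\em Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ec. Norm. Sup\'er., 36 (2003).

\bibitem{RUK}
{\sc D.~Ranganathan and A.~Urundolil~Kumaran}, {\em Logarithmic Gromov--Witten theory and double ramification cycles}, arXiv:2212.11171.

\bibitem{Vis}
{\sc A.~Vistoli}, {\em Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math., 97 (1989).

\end{thebibliography}

\end{document}
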